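\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\bD}{\mathbf D}
\newcommand{\bP}{\mathbf P}
\newcommand{\bN}{\mathbf N}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bdiv}{\operatorname{\mathbf{div}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Existence and uniqueness of Zariski decompositions]{Existence and uniqueness of Zariski decompositions of b-divisors}
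\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Zariski decomposition of K\"uronya and Maclean to real b-divisors on normal projective varieties over any field. We show that its positive part is the uniform limit of one increasing sequence of nef b-divisors, and we characterize it numerically. Two natural further extensions, both valid on surfaces, fail in every dimension at least three. First, there is an effective divisor whose Fujita--Zariski decomposition exists and differs from its $\sigma$-decomposition, which answers a question of Nakayama. Second, there is a pseudo-effective Cartier divisor on a smooth complex threefold with no weak Zariski decomposition.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to strengthen the Zariski decomposition of b-divisors constructed by K\"uronya and Maclean \cite{KM}, and to find out how far its existence and its uniqueness extend.

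Zariski \cite{Zariski} showed that an effective $\Q$-divisor $D$ on a smooth projective surface can be written in exactly one way as $P+N$, with $P$ nef and $N$ an effective divisor whose components are orthogonal to $P$ and have negative definite intersection matrix. The multiples of $P$ have the same sections as those of $D$, and $P$ is the largest nef divisor below $D$. Bauer \cite{Bauer} based a new proof on the latter property. Fujita \cite{Fujita79} extended the theorem to pseudo-effective divisors.

Several substitutes are in use in higher dimensions. For a pseudo-effective divisor $D$ on a smooth projective variety $X$, a prime divisor $\Gamma$ and an ample divisor $A$, Nakayama \cite{Nakayama} sets
\[
\sigma_\Gamma(D)=\lim_{\epsilon\to0^+}\inf\{\mult_\Gamma\Delta : 0\le\Delta\equiv D+\epsilon A\},\qquad
P_\sigma(D)=D-\sum_\Gamma\sigma_\Gamma(D)\Gamma .
\]

\begin{definition*}
Let $f:Y\to X$ be a projective birational morphism with $Y$ normal. An equality of $\R$-Cartier divisors $f^*D=P+N$, with $P$ nef and $N$ effective, is a \emph{weak Zariski decomposition} of $D$ \cite{Birkar}. It is a \emph{Fujita decomposition} \cite{Fujita86} if, on every higher model $g:Z\to Y$, each nef $\R$-divisor $P'\le g^*f^*D$ satisfies $P'\le g^*P$. It is a \emph{Nakayama decomposition} if $Y$ is smooth and $P=P_\sigma(f^*D)$.
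\end{definition*}

A Nakayama decomposition is a Fujita decomposition, and the two notions agree for big divisors. Nakayama left open whether they agree in general; see \cite[Remark III.1.17]{Nakayama} and \cite{CPW}. He also found a big divisor that has neither. Lesieutre \cite{Lesieutre} constructed a pseudo-effective $\R$-divisor on a threefold with no weak Zariski decomposition. Its class spans an irrational ray.

Passing to b-divisors restores existence for effective divisors. Let $\bD$ be an effective $\Q$-b-divisor on a $\Q$-factorial normal projective variety $X$ over an algebraically closed field of characteristic zero. The main theorem of \cite{KM} asserts that there is a unique decomposition $\bD=\bP_\bD+\bN_\bD$ into effective $\R$-b-divisors with the following properties.
\begin{itemize}
\item[(1)] $H^0(X,\lfloor m\bP_\bD\rfloor)=H^0(X,\lfloor m\bD\rfloor)$ for all $m\ge1$.
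\item[(2)] On each model, the trace of $\bP_\bD$ is a limit of traces of nef b-divisors.
\item[(3)] Every nef b-divisor $\bQ\le\bD$ satisfies $\bQ\le\bP_\bD$.
\end{itemize}
Throughout, a \emph{nef b-divisor} is the Cartier closure of a nef $\Q$-Cartier $\Q$-divisor on some model. When real coefficients are allowed we say \emph{nef $\R$-b-divisor}.

The sequence in (2) depends on the model. One sequence for all models is obtained in \cite{KM} when $\bD$ is Cartier and big. This is also the setting of the positive products of Boucksom, Favre and Jonsson \cite{BFJ}, which Cutkosky \cite{Cutkosky} carried over to arbitrary fields. In characteristic zero, Dang and Favre \cite{DF} approximate any limit of nef b-divisor classes from above; see also \cite{Xia}. Approximations from above need not lie below $\bD$.

Our main theorem gives uniform approximation from below, without assuming that $\bD$ is big or Cartier. For an ample Cartier divisor $H$ on an $n$-dimensional $X$ and a prime divisor $\Gamma$ over $X$, put
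\begin{align*}
\tau_H(\Gamma)&=\sup\{\ord_\Gamma\Delta : 0\le\Delta\sim_\Q H\},\\
v_H(\bD)&=\sup\{(\bQ+\overline H)^n : \bQ\le \bD \text{ a nef b-divisor}\},
\end{align*}
where $\sup\emptyset=0$. Both numbers are finite.

\begin{theoremalpha}\label{thm:A}
Let $X$ be a normal projective variety over an arbitrary field. Let $\bD$ be an $\R$-b-divisor that dominates some nef b-divisor, for instance an effective one. Then there is a decomposition $\bD=\bP_\bD+\bN_\bD$ with $\bN_\bD\ge0$ that satisfies \textup{(1)}, \textup{(3)} and the following.
\begin{itemize}
\item[$(2^+)$] There are nef b-divisors $\bP_1\le\bP_2\le\cdots$ such that, for all $j$ and all prime divisors $\Gamma$ over $X$,
\[
0\le\bP_\bD(\Gamma)-\bP_j(\Gamma)\le\tau_H(\Gamma)/j .
\]
\item[$(4)$] $\bP_\bD$ is the smallest $\R$-b-divisor $\bD'\le\bD$ with $v_H(\bD')=v_H(\bD)$.
\end{itemize}
The decomposition is determined by $(2^+)$ and $(3)$, and also by $(4)$ alone. If $\bD$ is effective, so is $\bP_\bD$.
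\end{theoremalpha}

In the situation of \cite{KM}, this $\bP_\bD$ is the b-divisor constructed there. Property (4) is an analogue, for divisors that need not be big, of a theorem of Fulger, Koll\'ar and Lehmann \cite{FKL}. The proof of Theorem~\ref{thm:A} is short. It rests on the Diskant inequality, which Dang and Favre \cite{DF} use in a similar way for decreasing approximations.

For a divisor on a smooth surface, more is true. Conditions (1)--(3) already determine the decomposition, because (2) makes the traces on smooth models nef. Pseudo-effectivity suffices for existence, by Fujita's theorem. Most of this paper is spent showing that both facts fail from dimension three on.

\begin{theoremalpha}\label{thm:B}
Over any algebraically closed field and for every $n\ge3$, there is an effective Cartier divisor $D$ on a smooth projective rational $n$-fold $X$ with the following properties.
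\begin{itemize}
\item[(a)] Every nef $\R$-b-divisor $\bQ\le\overline D$ satisfies $\bQ\le0$. Thus $\bP_{\overline D}=0$, and $D=0+D$ is a Fujita decomposition.
\item[(b)] There is an $\R$-b-divisor $\bP$ with $0\le\bP\le\overline D$ and $\bP_X\ne0$ such that $t\bP$ satisfies \textup{(1)--(3)} for every $t\in[0,1]$.
\item[(c)] $P_\sigma(D)\ne0$, and $D$ has no Nakayama decomposition.
\end{itemize}
\end{theoremalpha}

This answers Nakayama's question in the negative, in the lowest possible dimension. It also shows that the uniqueness assertion of \cite{KM} does not hold as stated: the approximating divisors in (2) must be required to lie below $\bD$, as they do in the construction given there.

\begin{theoremalpha}\label{thm:C}
Over any algebraically closed field of characteristic zero and for every $n\ge3$, there is a pseudo-effective Cartier divisor $L$ on a smooth projective rational $n$-fold such that $\overline L$ dominates no nef $\R$-b-divisor. Equivalently, $L$ has no weak Zariski decomposition.
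\end{theoremalpha}

The hypothesis of Theorem~\ref{thm:A} is plainly necessary for $(2^+)$. By Theorem~\ref{thm:C} it does not follow from pseudo-effectivity, even for a line bundle on a threefold.

The paper is arranged as follows. Section~\ref{sec:strategy} sets up notation and introduces the ring of Laurent polynomials from which both examples come. Section~\ref{sec:construction} proves Theorem~\ref{thm:A}. Section~\ref{sec:examples} deduces Theorems~\ref{thm:B} and~\ref{thm:C} from a structure theorem for this ring, which is proved in Section~\ref{sec:ring}.

\section{Strategy and overview}\label{sec:strategy}

A \emph{model} of $X$ is a normal projective variety with a birational morphism to $X$. An $\R$-b-divisor $\bD$ assigns a real number $\bD(\Gamma)$ to each prime divisor $\Gamma$ over $X$, in such a way that the trace $\bD_Y=\sum_{\Gamma\subset Y}\bD(\Gamma)\Gamma$ on each model $Y$ is a finite sum. Inequalities and maxima are taken coefficientwise. The Cartier closure $\overline D$ of an $\R$-Cartier divisor $D$ is given by its pull-backs.

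For a nonzero rational function $s$ we write $\deg_\Gamma s=-\ord_\Gamma s$. These numbers are the coefficients of the nef b-divisor $-\bdiv s$. The function $s$ lies in $H^0(X,\lfloor m\bD\rfloor)$ exactly when $-\bdiv s\le m\bD$.

We use the negativity lemma in this form: if $\bQ$ is a nef $\R$-b-divisor and $\bQ_X\le M$ with $M$ Cartier, then $\bQ\le\overline M$. It holds over any field, since it is clear for globally generated divisors and a nef divisor is a limit of ample $\Q$-divisors.

The construction in \cite{KM} depends on the next lemma, which is proved there by separating blow-ups. The argument below, found in \cite{BFJ,Cutkosky}, works on every normal variety.

\begin{lemma}\label{lem:max}
The maximum of two nef b-divisors is a nef b-divisor.
\end{lemma}

\begin{proof}
After scaling, the two b-divisors are the closures of nef Cartier divisors $P_1,P_2$ on one model $Y$. Let $g:Z\to Y$ be the normalized blow-up of the fractional ideal $\OO_Y(P_1)+\OO_Y(P_2)$. This ideal generates an invertible sheaf $\OO_Z(M)$, and $\overline M=\max(\overline{P_1},\overline{P_2})$. On any curve $C\subset Z$, one of the two maps $g^*\OO_Y(P_i)\to\OO_Z(M)$ is nonzero. For that $i$ we get $M\cdot C\ge g^*P_i\cdot C\ge0$.
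\end{proof}

We turn to the examples. Let $\Bbbk$ be algebraically closed, and let $T\subset\mathbb A^3\subset\PP^3$ be the torus with coordinates $x_0,x_1,x_2$. The index $i$ always runs over $\Z/3$. We write $e_0,e_1,e_2$ for the standard basis of $\Z^3$, and $|m|=m_0+m_1+m_2$.

For $0\ne\nu\in\Z^3$ and a Laurent polynomial $s\ne0$, let $\deg_\nu s$ be the maximum of $\nu\cdot m$ over the exponents $m$ of $s$. Then $\deg_\nu=r\deg_\Gamma$ for a toric prime divisor $\Gamma$ and an integer $r>0$, and we put $\bQ(\nu)=r\bQ(\Gamma)$ for any b-divisor $\bQ$. The vector $(1,1,1)$ corresponds to the plane at infinity $E$, and we abbreviate $\deg_E$ to $\deg$. The \emph{leading form} of $s$ is its homogeneous part of degree $\deg s$. Set
\[
u_i=(1,1,1)-2e_i,\qquad d_i=6e_i-5e_{i+1}+e_{i+2},\qquad w_i(m)=m_i-6m_{i+2}.
\]

The functions $x_i,x_{i+1}$ and $y_i=x^{d_i}$ are again coordinates on $T$, and
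\[
x^m=x_i^{w_i(m)}\,x_{i+1}^{m_{i+1}+5m_{i+2}}\,y_i^{m_{i+2}} .
\]
Let $G_i$ be the prime divisor over $\PP^3$ given by the monomial valuation with weights $(-1,0,6)$ in the variables $(x_i,x_{i+1},y_i-1)$. Thus $\deg_{G_i}x^m=w_i(m)$.

\begin{definition}
Let $R$ be the ring of Laurent polynomials with no pole along $G_0,G_1,G_2$, and let $R_N$ be its subspace of elements of degree at most $N$. A nef $\R$-b-divisor $\bQ$ on $\PP^3$ is \emph{admissible} if $\bQ(\Gamma)\le0$ for $\Gamma=G_0,G_1,G_2$ and for every prime divisor $\Gamma$ of $T$.
\end{definition}

Concretely, $s=\sum c_mx^m$ lies in $R$ if and only if, for each $i$ and each line $\Lambda=m+\Z d_i$ on which the constant value $w$ of $w_i$ is positive,
\begin{equation}\label{eq:div}
(y_i-1)^{\lceil w/6\rceil}\quad\text{divides}\quad\sum_{m\in\Lambda}c_mx^m .
\end{equation}
Conditions of this shape come from the theory of mutations and cluster varieties \cite{ACGK,GHK}. Here the order of divisibility has slope $1/6$ instead of an integer slope.

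If $0\ne s\in R$, then $-\bdiv s$ is admissible. Conversely, the next lemma shows that a non-strict linear inequality between finitely many $\deg_\Gamma$ that holds on $R$ holds for all admissible b-divisors.

\begin{lemma}\label{lem:approx}
Let $\bQ$ be admissible, let $\Gamma_1,\dots,\Gamma_r$ be prime divisors over $\PP^3$, and let $\eta>0$. There are an integer $\ell>0$ and a nonzero $s\in R$ with
\[
\left|\ell^{-1}\deg_{\Gamma_j}s-\bQ(\Gamma_j)\right|<\eta\qquad(1\le j\le r).
\]
If $\bQ$ vanishes on all prime divisors of $T$, there are two such elements, for the same $\ell$, that are coprime in $\Bbbk[T]$.
\end{lemma}

\begin{proof}
Choose a model $Y$ that carries the $G_i$ and the $\Gamma_j$, such that $\bQ$ is the closure of a nef divisor on $Y$. Since $\Bbbk[T]$ is factorial, $Y$ has an ample divisor $A$ with coefficient zero along every prime divisor of $T$. As $\ord_{G_i}(x_0x_1x_2)=5$, subtracting a multiple of $\operatorname{div}(x_0x_1x_2)$ makes the coefficients of $A$ along the $G_i$ negative.

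For small $\epsilon>0$, write the ample divisor $\bQ_Y+\epsilon A$ as a real combination of finitely many Cartier divisors. The vanishing of its coefficient along a prime divisor is a rational linear condition on this combination. So there is a nearby ample $\Q$-divisor $Q'$ in which the zero coefficients remain zero and the negative ones remain negative.

Take $\ell$ with $\ell Q'$ very ample. The sections of $\ell Q'$ lie in $R$, and a general one has $\deg_{\Gamma_j}s=\ell Q'(\Gamma_j)$ for all $j$. Two general members of $|\ell Q'|$ share no component, which gives the last assertion.
\end{proof}

Everything we need about $R$ is contained in the following statement. Put $S=\{0\}\cup\Z_{>0}^3$.

\begin{theorem}\label{thm:ring}
\leavevmode
\begin{itemize}
\item[(i)] If $\bQ$ is admissible, then $\bQ(u_i)\le\bQ(E)$ for all $i$. These inequalities are strict when $\bQ(E)\neq0$.
\item[(ii)] For every prime divisor $\Gamma$ over $\PP^3$ there is $c_\Gamma>0$ such that $\deg_\Gamma s\le c_\Gamma\deg s$ for all nonzero $s\in R$.
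\item[(iii)] $R$ has a basis $(s_m)_{m\in S}$, where $s_m$ has integer coefficients and leading form $x^m$. In particular $\dim R_N=1+\binom N3$ for $N\ge0$.
\end{itemize}
\end{theorem}

Informally, the normalized Newton polytopes of elements of $R$ lie in a convex body with infinitely many facets, arranged in three spirals. A polytope that touches the start of a spiral is forced by \eqref{eq:div} to follow all of it, which a polytope cannot do. This gives the strict inequalities in (i). By (iii), on the other hand, $R$ is asymptotically as large as the polynomial ring, so strictness is lost in the limit. Blowing up a point of $E$ turns this discrepancy into Theorem~\ref{thm:B}, and blowing up a point of $T$ turns it into Theorem~\ref{thm:C}. The proof of Theorem~\ref{thm:ring} is postponed to Section~\ref{sec:ring}.

\section{Construction of the Zariski decomposition}\label{sec:construction}

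Let $X$, $H$ and $\bD$ be as in Theorem~\ref{thm:A}, with $n=\dim X\ge1$. Following \cite{Bauer,KM}, define
\[
\bP_\bD(\Gamma)=\sup\{\bQ(\Gamma):\bQ\le\bD\text{ a nef b-divisor}\},\qquad\bN_\bD=\bD-\bP_\bD .
\]
Since $\bP_\bD$ lies between a nef b-divisor and $\bD$, it is an $\R$-b-divisor.

Choose a Cartier divisor $M\ge\bD_X+H$ and an integer $c>0$ with $cH-M$ ample. By the negativity lemma, every nef b-divisor $\bQ\le\bD$ satisfies $\bQ+\overline H\le\overline M$. Hence $c\overline H-(\bQ+\overline H)$ is pseudo-effective, and $0<v_H(\bD)\le c^nH^n$. To see that $\tau_H(\Gamma)$ is finite, intersect with the $(n-1)$-st power of an ample divisor on a model carrying $\Gamma$.

We use the Diskant inequality of \cite[Theorem F]{BFJ}, proved over arbitrary fields in \cite[Theorem 6.9]{Cutkosky}. Let $\alpha,\beta$ be nef and big classes on a projective variety of dimension $n\ge2$, and put $y=(\alpha^{n-1}\cdot\beta)/\beta^n$ and $z=\alpha^n/\beta^n$. Then $\alpha-t\beta$ is pseudo-effective whenever
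\begin{equation}\label{eq:diskant}
t\le y^{1/(n-1)}-\bigl(y^{n/(n-1)}-z\bigr)^{1/n}.
\end{equation}

\begin{proposition}\label{prop:stable}
Let $\bQ\le\bD$ be a nef b-divisor, and write $(\bQ+\overline H)^n=(1-\epsilon)v_H(\bD)$. Then, for every prime divisor $\Gamma$ over $X$,
\[
0\le\bP_\bD(\Gamma)-\bQ(\Gamma)\le2c\,\epsilon^{1/n}\,\tau_H(\Gamma).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:max}, it suffices to bound $(\bQ'-\bQ)(\Gamma)$ for nef b-divisors $\bQ'$ with $\bQ\le\bQ'\le\bD$. Work on a model $f:Y\to X$ that determines both. Put $\alpha=\bQ_Y+f^*H$, $\beta=\bQ'_Y+f^*H$ and $N=\beta-\alpha\ge0$. Then
\[
(1-\epsilon)v_H(\bD)=\alpha^n\le\alpha^{n-1}\cdot\beta\le\beta^n\le v_H(\bD),
\]
so $1-\epsilon\le z\le y\le1$. The right side of \eqref{eq:diskant} is therefore at least $1-\epsilon-\epsilon^{1/n}$, and $\alpha-(1-2\epsilon^{1/n})\beta$ is pseudo-effective. For $n=1$ the same conclusion follows by comparing degrees. Since $cf^*H-\beta$ is pseudo-effective, so is $2c\epsilon^{1/n}f^*H-N$.

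For rational $\lambda>2c\epsilon^{1/n}$, the divisor $\lambda f^*H-N$ is big. Hence there is an effective $\Delta\sim_\Q H$ with $\lambda f^*\Delta\ge N$. This gives $\overline N(\Gamma)\le\lambda\tau_H(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Property (3) holds by definition, and it gives $\bP_\bD\ge0$ when $\bD\ge0$. If $s$ is a nonzero section of $\lfloor m\bD\rfloor$, then (3) applies to $-\frac1m\bdiv s$. This proves (1).

By Lemma~\ref{lem:max} there is an increasing sequence of nef b-divisors $\bP_j\le\bD$ with $(\bP_j+\overline H)^n\to v_H(\bD)$. By Proposition~\ref{prop:stable}, a subsequence satisfies $(2^+)$.

By (3) we have $v_H(\bP_\bD)=v_H(\bD)$. Suppose that $\bD'\le\bD$ and $v_H(\bD')=v_H(\bD)$. Then Proposition~\ref{prop:stable} applies to nef b-divisors $\bQ\le\bD'$ with arbitrarily small $\epsilon$, so $\bP_\bD\le\bD'$. This proves (4), which clearly determines $\bP_\bD$.

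Finally, let $\bP'\le\bD$ be another candidate. Then $(2^+)$ gives $\bP'\le\bP_\bD$, and (3) gives the reverse inequality.
\end{proof}

\section{Two divisors on a rational threefold}\label{sec:examples}

In this section we assume Theorem~\ref{thm:ring}. Let $G$ be the exceptional divisor of the blow-up of $\PP^3$ at the point $q=(1:1:1)$ of $E$. In characteristic zero, let also $F$ be the exceptional divisor of the blow-up of $p=(\frac12,\frac12,\frac12)\in T$.

Let $X$ be a smooth model of $\PP^3$ that carries $G_0,G_1,G_2,G$ and, in characteristic zero, $F$. It exists by resolution of threefold singularities (see \cite{CP} for positive characteristic). Let $B$ be the sum of the prime divisors of $X$ lying over $\PP^3\setminus T$, other than $E,G_0,G_1,G_2,G$. Fix a positive integer $c_0$ with $c_0\ge c_\Gamma$ for all components $\Gamma$ of $B$. The two divisors are
\[
D=E+c_0B,\qquad L=D+G-F .
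\]
By Theorem~\ref{thm:ring}(ii), every nonzero $s\in R_N$ satisfies
\begin{equation}\label{eq:section}
\operatorname{div}_X(s)+ND+(\deg_Gs)\,G\ge0 .
\end{equation}
Moreover $x_0^{-N}s$ is regular at $q\in\PP^3$, where $1/x_0$ is a local equation of $E$. Hence
\begin{equation}\label{eq:degG}
\deg_Gs=N-\mult_q(x_0^{-N}s)\le N .
\end{equation}

\begin{lemma}\label{lem:G}
Every nonzero $s\in R$ satisfies $2\deg_Gs\ge\sum_i(\deg s-\deg_{u_i}s)$.
\end{lemma}

\begin{proof}
Let $N=\deg s$, let $\Phi$ be the leading form, and let $\mu_i$ be the least exponent of $x_i$ in $\Phi$. Then $\deg_{u_i}s\ge N-2\mu_i$.

The form $x^{-\mu}\Phi$ is a polynomial of degree $N-|\mu|$, so $\Phi$ vanishes at $q$ to order at most $N-|\mu|$. The restriction of $x_0^{-N}s$ to $E$ is $x_0^{-N}\Phi$, and restriction does not lower multiplicities. By \eqref{eq:degG} we get $\deg_Gs\ge|\mu|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} for $n=3$]
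(a) A nef $\R$-b-divisor $\bQ\le\overline D$ is admissible and has $\bQ(G)\le0$. Lemmas~\ref{lem:approx} and~\ref{lem:G} give
\[
\sum_i\bigl(\bQ(E)-\bQ(u_i)\bigr)\le2\bQ(G)\le0 .
\]
By Theorem~\ref{thm:ring}(i) this forces $\bQ(E)=0$. Theorem~\ref{thm:ring}(ii) and Lemma~\ref{lem:approx} then give $\bQ(\Gamma)\le c_\Gamma\bQ(E)=0$ for every $\Gamma$.

(b) Let $N\ge3$. By \eqref{eq:degG}, the inequality $\deg_Gs\le3$ imposes at most $\binom{N-1}3$ linear conditions on $R_N$. Its solutions form a space of dimension at least
\[
1+\binom N3-\binom{N-1}3=1+\binom{N-1}2 .
\]
This is unbounded, so there are $f_j\in R$ with $\deg_Gf_j\le3$ whose degrees $N_j>0$ tend to infinity. The b-divisors $\bQ_j=N_j^{-1}\max(0,-\bdiv f_j)$ are nef by Lemma~\ref{lem:max}. By \eqref{eq:section},
\[
0\le\bQ_j\le\overline D+\frac3{N_j}\overline G,\qquad\bQ_j(E)=1 .
\]
By Tychonoff's theorem the $\bQ_j$ have a cluster point $\bP$ for coefficientwise convergence. It satisfies $0\le\bP\le\overline D$ and $\bP(E)=1$.

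On a given model $Y$, the traces of the $\bQ_j$ lie in a finite-dimensional space, so a subsequence of them converges to $\bP_Y$. Thus $\bP$ satisfies (2), and so does $t\bP$. By (a), $t\bP$ satisfies (3). Also by (a), the only sections of multiples of $D$ are the constants, so $t\bP$ satisfies (1).

(c) Let $f:Y\to X$ be a smooth model, and choose an ample $A$ on $Y$ with $A-3f^*G$ very ample. The function $f_j$ defines a member of $|f^*(N_jD+3G)|$ that does not contain $E$. So $|N_jf^*D+A|$ has such a member too, and $\sigma_E(f^*D)=0$. Hence $E$ has coefficient $1$ in $P_\sigma(f^*D)$. By (a), $P_\sigma(f^*D)$ is not nef.
\end{proof}

For the next two proofs $\Bbbk$ has characteristic zero. Let $(\OO,\mathfrak m)$ be the local ring of $T$ at $p$.

\begin{lemma}\label{lem:jets}
Every nonconstant $s\in R$ satisfies $\mult_ps<\deg s$. For $N\ge3$, the map $R_N\to\OO/\mathfrak m^{N-2}$ is surjective.
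\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ring}(iii), the Laurent polynomial $2^{|m|}s_m(x/2)$ has integer coefficients and is congruent to $x^m$ modulo $2$. Its Taylor coefficients at $(1,1,1)$ are integers, and the rank of an integer matrix cannot grow under reduction. Therefore the rank of $R_N\to\OO/\mathfrak m^r$ is at least the rank of
\[
U_N\longrightarrow\mathbb F_2[x_0,x_1,x_2]/(x_0-1,x_1-1,x_2-1)^r ,
\]
where $U_N$ is the $\mathbb F_2$-span of the $x^m$ with $m\in S$ and $|m|\le N$.

The space $U_N$ contains the product of $x_0x_1x_2$ with any polynomial of degree at most $N-3$. So the map is surjective for $r=N-2$.

For $r=N\ge1$, an element $g$ of the kernel is a form of degree $N$ in the $x_i-1$. Such a form is determined by its restriction to the plane $x_i=0$. That restriction is the constant term $g(0)$, so $g=g(0)(1-x_i)^N$. This holds for all three $i$, hence $g=0$. Thus $R_N\to\OO/\mathfrak m^N$ is injective, which is the first assertion.
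\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C} for $n=3$]
For $N\ge3$ we have $\dim R_N>\binom N3=\dim\OO/\mathfrak m^{N-2}$. So some nonzero $s\in R_N$ has $\mult_ps\ge N-2$. By \eqref{eq:section} and \eqref{eq:degG}, it is a section of $NL+2F$. Hence $L$ is pseudo-effective.

Suppose that $\bQ\le\overline L$ is a nef $\R$-b-divisor. It is admissible, with $\bQ(E)\le1$ and $\bQ(F)\le-1$.

\smallskip
\noindent\emph{Step 1: $\bQ(E)=1$, $\bQ(F)=-1$, and $\bQ$ vanishes on the prime divisors of $T$.}
By Lemmas~\ref{lem:approx} and~\ref{lem:jets}, every admissible $\bQ'$ satisfies $\bQ'(E)+\bQ'(F)\ge0$. This gives the two equalities.

Suppose that $\bQ(\Gamma)<0$ for the divisor $\Gamma\subset T$ of an irreducible Laurent polynomial $f$. The forms $w_0,w_1,w_2$ are linearly independent. So there is $g=x^mf^r$, with $r>0$, such that $\deg_{G_i}g=0$ for all $i$. Then $g$ is a nonconstant element of $R$, and $\bQ'=\bQ+\epsilon\bdiv g$ is admissible for small $\epsilon>0$. But
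\[
\bQ'(E)+\bQ'(F)=\epsilon(\mult_pg-\deg g)<0,
\]
a contradiction.

\smallskip
\noindent\emph{Step 2: an auxiliary linear series.}
By Theorem~\ref{thm:ring}(i) there is $\delta\in(0,1]$ with $\bQ(u_2)\le1-\delta$. Fix an integer $\lambda>4/(3\delta^2)$, and let $0<\eta<1$. Step 1 and Lemma~\ref{lem:approx} provide an integer $\ell>0$ and $s,s'\in R$, coprime in $\Bbbk[T]$, which both satisfy
\[
\deg\le(1+\eta)\ell,\qquad\deg_{u_2}\le(1+\eta-\delta)\ell,\qquad\mult_p\ge(1-\eta)\ell .
\]
For a large integer $b$, put $a=\lambda\ell b$ and
\[
V_j=\sum_{k,k'\ge0,\ k+k'\le j}R_a\,s^k(s')^{k'}\subset R\qquad(0\le j\le b).
\]
We estimate $\dim V_b$ in two ways as $b\to\infty$.

\smallskip
\noindent\emph{Step 3: the upper bound.}
Put $\rho=\lambda+1+\eta$. By Theorem~\ref{thm:ring}(i) we have $\deg_{u_2}\le\deg$ on $R$. So the elements of $V_b$ satisfy $\deg\le\rho\ell b$ and $\deg_{u_2}\le(\rho-\delta)\ell b$. By Theorem~\ref{thm:ring}(iii), an element of $R$ is determined by its coefficients at exponents in $\Z_{\ge0}^3$. Hence $\dim V_b$ is at most the number of lattice points in $\ell b\,\Pi$, where
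\[
\Pi=\{m\in\R^3_{\ge0}:\ |m|\le\rho,\ |m|-2m_2\le\rho-\delta\}.
\]
The polytope $\Pi$ misses the part of the simplex $\{m\ge0,\ |m|\le\rho\}$ where $m_2\le\delta/4$ and $|m|>\rho-\delta/2$. That part has volume at least $\frac\delta4\cdot\frac\delta2\cdot\lambda$. Therefore
\begin{equation}\label{eq:upper}
\limsup_{b\to\infty}\frac{\dim V_b}{(\ell b)^3}\le\frac{(\lambda+1+\eta)^3}6-\frac{\delta^2\lambda}8 .
\end{equation}

\smallskip
\noindent\emph{Step 4: the lower bound.}
The elements $s,s'$ form a regular sequence in $\OO$. Put $\OO_0=\OO$, $\OO_1=\OO/(s)$ and $\OO_2=\OO/(s,s')$, and let $h_r(j)$ be the dimension of the image of $V_j$ in $\OO_r$. Multiplication by $s$ is injective on $\OO_0$, multiplication by $s'$ is injective on $\OO_1$, and both send $V_{j-1}$ into $V_j$. Hence
\[
h_r(j)\ge h_r(j-1)+h_{r+1}(j)\qquad(r=0,1).
\]
Since also $h_2(j)\ge h_2(0)$, summing gives
\[
\dim V_b\ge h_0(0)+b\,h_1(0)+\tfrac12b^2h_2(0).
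\]
By Lemma~\ref{lem:jets}, $h_r(0)$ is at least the length of $\OO_r/\mathfrak m^{a-2}\OO_r$. The ring $\OO_r$ has dimension $3-r$. Its multiplicity is at least the product of the orders of its equations \cite[Theorem 14.9]{Matsumura}. Thus
\[
h_r(0)\ge\bigl((1-\eta)\ell\bigr)^r\frac{a^{3-r}}{(3-r)!}-o(a^{3-r}),
\]
and so
\begin{equation}\label{eq:lower}
\liminf_{b\to\infty}\frac{\dim V_b}{(\ell b)^3}\ge\frac{(\lambda+1-\eta)^3-(1-\eta)^3}6 .
\end{equation}

Comparing \eqref{eq:upper} with \eqref{eq:lower} and letting $\eta\to0$ gives $\delta^2\lambda/8\le1/6$. This contradicts the choice of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:B} and~\ref{thm:C} for $n>3$]
Pull $D$ and $L$ back to $X\times\PP^{n-3}$. Let $Q$ be a nef $\R$-divisor on a model of this product, lying below the pull-back of $D$ or of $L$. For general $z\in\PP^{n-3}$, restrict $Q$ to the normalized strict transform of $X\times\{z\}$. This gives a nef $\R$-b-divisor on $X$ below $\overline D$ or $\overline L$ respectively. For $L$ this is impossible, which proves Theorem~\ref{thm:C}.

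In the case of $D$, let $\Gamma$ be a component of $D$. As $z$ is general, the coefficient of $Q$ along $\Gamma\times\PP^{n-3}$ equals that of the restriction along $\Gamma$, so it is at most $0$. Hence the trace of $\overline Q$ on the product is at most $0$, and $\overline Q\le0$ by the negativity lemma. This proves (a). Parts (b) and (c) follow as before from the pull-backs of the functions $f_j$.
\end{proof}

\section{The structure of the ring $R$}\label{sec:ring}

It remains to prove Theorem~\ref{thm:ring}. Define
\[
\theta_{-1}=1,\qquad\theta_k=2^{k+1}-3^k\quad(k\ge0).
\]
This is the non-increasing sequence $1,1,1,-1,-11,-49,\dots$, and $6\theta_k-5\theta_{k+1}+\theta_{k+2}=0$ for $k\ge0$. For $k\ge0$ put $\alpha_k=\theta_{k-1}-\theta_{k+2}$. These numbers are positive, and $\alpha_k/3^k\to26/3$.

The three spirals consist of the vectors
\[
\nu_{i,k}=\theta_ke_i+\theta_{k+1}e_{i+1}+\theta_{k+2}e_{i+2}\qquad(k\ge-1).
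\]
Note that $\nu_{i,-1}=(1,1,1)$ and $\nu_{i,0}=u_{i+2}$. For $k\ge0$ we have
\begin{equation}\label{eq:nu}
\nu_{i,k}\cdot d_i=0,\qquad\nu_{i-1,k-1}=\nu_{i,k}+\alpha_ke_{i+2},\qquad\nu_{i+1,k+1}=\nu_{i,k}-\alpha_{k+1}e_i .
\end{equation}
For a b-divisor $\bQ$ and $k\ge0$, consider the slopes
\[
\delta_{i,k}=\frac{\bQ(\nu_{i-1,k-1})-\bQ(\nu_{i,k})}{\alpha_k}.
\]

\begin{lemma}\label{lem:slopes}
If $\bQ$ is admissible, then $\delta_{i+1,k+1}\le6\,\delta_{i,k}$ for all $i$ and all $k\ge0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:approx} we may take $\bQ=-\bdiv s$ with $s\in R$. Choose an exponent of $s$ at which $\nu_{i,k}$ is maximal. On the line through it in the direction $d_i$, let $m^-$ and $m^+=m^-+rd_i$, with $r\ge0$, be the two extreme exponents of $s$. By \eqref{eq:nu}, both maximize $\nu_{i,k}$. Evaluating $\nu_{i-1,k-1}$ at $m^+$ and $\nu_{i+1,k+1}$ at $m^-$ gives
\[
\delta_{i,k}\ge m^+_{i+2},\qquad\delta_{i+1,k+1}\le m^-_i .
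\]
The part of $s$ on this line is $x^{m^-}$ times a nonzero polynomial of degree $r$ in $y_i$. So \eqref{eq:div} gives $w_i(m^-)\le6r$. As $r=m^+_{i+2}-m^-_{i+2}$, this says that $m^-_i\le6m^+_{i+2}$.
\end{proof}

\begin{proposition}\label{prop:spiral}
If $\bQ$ is admissible, then $\bQ(\nu_{i,k})\le\bQ(E)$ for all $i$ and $k$. If $\bQ(\nu_{i,0})=\bQ(E)$ for some $i$, then $\bQ(E)=0$.
\end{proposition}

\begin{proof}
There is a finite set $\mathcal M\subset\R^3$ such that, for every $\nu$, we have $\bQ(\nu)=\nu\cdot m$ for some $m\in\mathcal M$. Indeed, this property holds for $-\bdiv s$ when $s$ is a Laurent polynomial, and it is preserved by real linear combinations and finite maxima. The b-divisor $\bQ$ is a real combination of closures of very ample divisors, each of which is a finite maximum of principal b-divisors.

In particular $\bQ(\nu_{i,k})=O(3^k)$, so the slopes $\delta_{i,k}$ are bounded. If one of them were negative, Lemma~\ref{lem:slopes} would give $\delta_{i+j,k+j}\le6^j\delta_{i,k}\to-\infty$. So all slopes are non-negative, and the first assertion follows by induction on $k$.

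Now suppose that $\delta_{i,0}=0$. Lemma~\ref{lem:slopes} then forces $\delta_{i+k,k}=0$ for all $k$. Hence $\bQ(\nu_{i,k})=\bQ(E)$ whenever $k\ge0$ is divisible by $3$. For infinitely many such $k$, this value is computed by the same $m\in\mathcal M$, so that
\[
\bQ(E)=2^{k+1}(m_i+2m_{i+1}+4m_{i+2})-3^k(m_i+3m_{i+1}+9m_{i+2}).
\]
Letting $k\to\infty$ shows that both brackets vanish. Thus $\bQ(E)=0$.
\end{proof}

For an integer $N\ge0$, put
\begin{align*}
\Omega_N&=\{m\in\Z^3:\ \nu_{i,k}\cdot m\le N\text{ for all }i\text{ and all }k\ge-1\},\\
W_i&=\{m\in\Z^3:\ m_i>0,\ m_{i+2}\le0\}.
\end{align*}
The sets $W_0,W_1,W_2,S$ are pairwise disjoint.

\begin{lemma}\label{lem:lines}
Let $\Lambda=m+\Z d_i$ be a line on which $w_i$ has the value $w$. Then $\Lambda\cap W_i$ has exactly $\max(0,\lceil w/6\rceil)$ elements. If $\Lambda$ meets $\Omega_N$, they all lie in $\Omega_N$.
\end{lemma}

\begin{proof}
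The points of $\Lambda$ are parametrized by their coordinate $m_{i+2}=j\in\Z$, and then $m_i=w+6j$. Such a point lies in $W_i$ exactly when $-w/6<j\le0$. This gives the count.

Let $\Lambda$ meet $\Omega_N$, and let $m'\in\Lambda\cap W_i$. For $k\ge0$, the form $\nu_{i,k}$ is constant on $\Lambda$, so $\nu_{i,k}\cdot m'\le N$. By \eqref{eq:nu} and the signs of $m'_{i+2}$ and $m'_i$, the same bound holds for $\nu_{i-1,k-1}$ and $\nu_{i+1,k+1}$. These vectors include $(1,1,1)$. The only one left is $\nu_{i+1,0}=u_i$, and $u_i\cdot m'=|m'|-2m'_i\le N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
(i) This is contained in Proposition~\ref{prop:spiral}.

(ii) Let $0\ne s\in R$, and let $m$ be an exponent of its leading form. Applying (i) to $-\bdiv s$ gives
\[
\deg s-2m_i\le\deg_{u_i}s\le\deg s ,
\]
and the second inequality is strict if $\deg s\ne0$. So either all $m_i$ are positive, or $\deg s=0$ and $m=0$. In other words,
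\begin{equation}\label{eq:lead}
\text{the leading form of a nonzero element of $R$ has all its exponents in $S$.}
\end{equation}
In particular $N=\deg s\ge0$. By Proposition~\ref{prop:spiral}, all exponents of $s$ lie in $\Omega_N$.

The three vectors $\nu_{i,1}=e_i-e_{i+1}-11e_{i+2}$ are linearly independent, and their sum is $-11(1,1,1)$. So the inequalities $\nu_{i,1}\cdot m\le1$ and $|m|\le1$ define a compact simplex $K$, and $\Omega_N\subset NK$. Now $\deg_\Gamma s$ is at most the maximum of the linear function $m\mapsto\deg_\Gamma x^m$ over the exponents of $s$. This proves (ii).

(iii) Consider Laurent polynomials with exponents in the finite set $\Omega_N$. On a line $\Lambda$ with direction $d_i$, condition \eqref{eq:div} amounts to the linear equations with integer coefficients
\[
\sum_{m\in\Lambda\cap\Omega_N}\binom{m_{i+2}}rc_m=0\qquad(0\le r<\lceil w/6\rceil).
\]
Collect these for all $i$ and all lines that meet $\Omega_N$. By Lemma~\ref{lem:lines}, their number equals the cardinality of
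\[
W=\Omega_N\cap(W_0\cup W_1\cup W_2).
\]
So the columns indexed by $W$ form a square integer matrix, which does not depend on $\Bbbk$.

A vector in the kernel of this matrix is an element of $R$ with no exponent in $S$, and is therefore zero by \eqref{eq:lead}. This holds in every characteristic, so the matrix is invertible over $\Z$.

Let $m\in S$ and $N=|m|$. Since all $\theta_k\le1$, we have $m\in\Omega_N$. Solving the equations gives an element
\[
s_m=x^m+\sum_{m'\in W}c_{m'}x^{m'}\in R,\qquad c_{m'}\in\Z .
\]
It has degree $N$, and by \eqref{eq:lead} its leading form is $x^m$. The $s_m$ are thus linearly independent. They span $R$ by \eqref{eq:lead} and induction on the degree. Finally, $S$ has $1+\binom N3$ elements with $|m|\le N$.
\end{proof}

\end{document}
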